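\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\pp}{{\mathbb{P}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Hh}{{\mathcal{H}}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}

\title{Homotopy rigidity of complements of toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that, in a divisorial toric arrangement, at least half of the hypersurfaces of each direction take part in a dependent intersection. We prove that every smooth quasi-projective variety with the dimension and the homotopy type of the complement is isomorphic to the complement of an isotopic arrangement. The proportion one half is optimal. We also classify up to homotopy the complements of all divisorial toric arrangements without coloops.
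\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a complex algebraic torus of dimension $n$. We write its character lattice $X^*(T)$ additively, and we denote by $x_\chi$ the function on $T$ defined by $\chi\in X^*(T)$. If $\chi$ is primitive and $a\in\C^*$, the hypersurface
$$\K_{\chi,a}=\{t\in T\,|\,x_\chi(t)=a\}$$
is a translate of a subtorus. We call $\chi$, taken up to sign, its {\em direction}.

In this paper a {\em toric arrangement} $\A$ is a finite set of such hypersurfaces whose directions span $X^*(T)\otimes\Q$, and $\M(\A)$ is the complement of their union. Thus we only treat divisorial arrangements; the spanning condition merely removes a torus factor from $\M(\A)$. A {\em variety} is always complex, quasi-projective, smooth and connected.

Two arrangements $\A,\A'$ in $T$ are {\em isotopic} if there is a smooth isotopy of $T$, starting from the identity, that carries $\A$ to $\A'$ and moves every hypersurface of $\A$ through translates of itself.

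Wonderful models were devised in part to understand the homotopy type of the complement of an arrangement. De Concini and Procesi used them in \cite{DCP1} to show that, for subspace arrangements, the rational homotopy type is combinatorial. De Concini and Gaiffi constructed projective models for toric arrangements in \cite{DCG1}, computed their cohomology rings in \cite{DCG2}, and deduced the toric version of that theorem in \cite{DCG3}. In the divisorial case the complement is formal \cite{Dupont}, and its cohomology ring is described in \cite{DCP2}, \cite{CDDMP}.

Less is known about the information carried by the homotopy type itself. Pagaria proved in \cite{Pagaria1} a toric version of Randell's isotopy theorem \cite{Randell}, and found arrangements that have the same characters and the same poset of layers without being isotopic. In \cite{Pagaria2} he asked whether a central toric arrangement can be recovered from the integer cohomology ring of its complement. For arrangements of lines, the intersection lattice does not determine the homotopy type \cite{Rybnikov}, and the homotopy type does not determine the lattice \cite{Falk}.

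We are going to show that the homotopy type of $\M(\A)$ determines the algebraic variety $\M(\A)$, up to isotopy of $\A$. For a large class of arrangements this is true even among all varieties.

A {\em circuit} of $\A$ is a minimal linearly dependent set of directions. It has at least three elements. A {\em coloop} is a direction that belongs to no circuit. We say that a hypersurface of $\A$ is {\em tied} if it belongs to a family of hypersurfaces of $\A$ that have a common point and consist of one hypersurface for each direction of a circuit.

\begin{teo}\label{teorigid}
Suppose that, for every direction of $\A$, at least half of the hypersurfaces with that direction are tied. Then every variety of dimension $n$ that is homotopy equivalent to $\M(\A)$ is isomorphic, as an algebraic variety, to $\M(\A')$ for an arrangement $\A'$ isotopic to $\A$.
\end{teo}

The variety is not assumed to be affine or rational, and nothing is assumed about its topology at infinity.

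Suppose that all the hypersurfaces of $\A$ pass through one point and that there are no coloops. Then they are all tied, and every arrangement isotopic to $\A$ is a translate of $\A$. This gives:

\begin{cor}
If $\A$ is central and has no coloops, then $\M(\A)$ is the only variety of dimension $n$ in its homotopy type.
\end{cor}

This applies to the set of regular elements of the adjoint torus of an irreducible root system of rank $n\geq 2$, which in type $A_n$ is the moduli space $M_{0,n+3}$.

When two toric arrangements are compared, the condition on tied hypersurfaces can be dropped.

\begin{teo}\label{teoclass}
Let $\A$ and $\B$ be toric arrangements without coloops, in any two tori. Then $\M(\A)$ and $\M(\B)$ are homotopy equivalent if and only if $\M(\B)$ is isomorphic to $\M(\A')$ for an arrangement $\A'$ isotopic to $\A$. In particular, if they are homotopy equivalent they are diffeomorphic.
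\end{teo}

Neither the homotopy equivalence nor the isomorphism is required to be compatible with the ambient tori.

These are rigidity theorems in the spirit of Siu's \cite{Siu}. The closest precedents we know are the results of Catanese \cite{Catanese1} and of Bauer and Catanese \cite{BC} on compact varieties built from products of curves. From them we borrow the idea of recovering the maps to curves from the fundamental group. In our case the curves are open, and a free group does not know the punctures, or even the genus, of the curve it comes from. The main task is to recover the punctures from the way in which the different curves interact.

The paper is organized as follows. In Section \ref{secisotopy} we give a criterion for isotopy in terms of the periodic hyperplane arrangement that covers $\A$. In Section \ref{seccircuits} we attach a linear space to each circuit, and we show that this space singles out the classes of the tied hypersurfaces. Section \ref{secrecall} collects what we need from Hodge theory and from Arapura's theory of pencils.

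Section \ref{sectied} contains the key step. On a variety homotopy equivalent to $\M(\A)$, and on suitable finite covers of it, the classes of the tied hypersurfaces turn out to be Hodge classes. The Orlik--Solomon relations then become a functional equation, whose solution locates the punctures. In Section \ref{seccriterion} we give a criterion for the resulting morphism to be an isomorphism, and in Section \ref{secproofs} we prove the two theorems.

In Section \ref{sechyper} we apply the same method to a class of hyperplane arrangements that includes the reflection arrangements of type $E_6$, $E_7$, $E_8$. Finally, Section \ref{secexamples} shows that one half cannot be lowered in Theorem \ref{teorigid}, and that coloops must be excluded in Theorem \ref{teoclass}.

\section{Periodic arrangements and isotopies}
\label{secisotopy}

Let $\Lambda$ be the lattice of one parameter subgroups of $T$, and put $V=\Lambda\otimes\C$. Then $T=V/\Lambda$ and $x_\chi=e^{2\pi i\chi}$. For a direction $\chi$ of $\A$ we set
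$$A_\chi=\{a\in \C^*\,|\,\K_{\chi,a}\in\A\},\qquad C_\chi=\C^*-A_\chi,$$
and we denote the coordinate of $C_\chi$ again by $x_\chi$.

The hypersurfaces of direction $\chi$ lift to a set $\Hh_\chi$ of parallel hyperplanes $H=\{\chi=c_H\}$ of $V$. Each $\Lambda$-orbit in $\Hh_\chi$ corresponds to one hypersurface and is isomorphic to $\Lambda/(\Lambda\cap\ker\chi)$. The combinatorics of periodic arrangements of this kind is studied in \cite{DR}.

Let $\Gamma=\{\chi_0,\ldots,\chi_k\}$ be a circuit, with integer relation $\sum m_j\chi_j=0$. We denote by
$$P_\Gamma\subset\Hh_{\chi_0}\times\cdots\times\Hh_{\chi_k}$$
the set of tuples $(H_0,\ldots,H_k)$ that have a common point, that is, that satisfy $\sum m_jc_{H_j}=0$. A hypersurface is tied exactly when its lifts occur in some $P_\Gamma$. Objects attached to a second arrangement $\A'$ will carry a prime.

The following is a variant of the isotopy theorems of \cite{Randell} and \cite{Pagaria1}.

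\begin{prop}\label{propisotopy}
Let $\A$ and $\A'$ have the same directions. Suppose that there are $\Lambda$-equivariant bijections $\sigma:\Hh_\chi\to\Hh'_\chi$ that carry $P_\Gamma$ onto $P'_\Gamma$ for every circuit $\Gamma$. Then $\A$ and $\A'$ are isotopic. The isotopy can be chosen to preserve every hypersurface whose lifts are fixed by $\sigma$.
\end{prop}
\begin{proof}
The number $\delta_H=c_{\sigma H}-c_H$ only depends on the orbit of $H$. For $s\in\C$ the hyperplanes $H(s)=\{\chi=c_H+s\delta_H\}$ therefore project to translates $\K(s)$ of the hypersurfaces $\K\in\A$.

A tuple in $P_\Gamma$ has a common point for every $s$, because the condition is affine in $s$ and holds for $s=0,1$. Let us call $s$ bad if two distinct parallel hyperplanes collide at $s$, or if a tuple outside $P_\Gamma$ acquires a common point. Each of these events is an equation $\alpha+s\alpha'=0$, where $\alpha\neq 0$ lies in a finite union of cosets of $\Z$ and $\alpha'$ lies in a finite set. So the bad values form a closed discrete set, which contains neither $0$ nor $1$. We choose a smooth path $s(\tau)$, $\tau\in[0,1]$, from $0$ to $1$ that avoids it.

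A family of hyperplanes has a common point if and only if this is true for each subfamily whose linear parts are minimally dependent. Hence the families for which the $H(s(\tau))$ have a common point do not depend on $\tau$. For such a family the linear system $\chi(v)=\delta_H$ is solvable: a solution is the difference between a common point for $s=1$ and one for $s=0$. Only finitely many systems occur, and we fix a solution of each.

Given $(t,\tau)\in T\times[0,1]$, let $v$ be the solution attached to the hypersurfaces $\K(s(\tau))$ through $t$. Near $(t,\tau)$ the vector field $\partial_\tau+s'(\tau)v$ is tangent to all the submanifolds swept out by the $\K(s(\tau))$. We glue these fields with a partition of unity. The result is still tangent to these submanifolds, and it is bounded for a translation invariant metric. Its flow is the required isotopy.
\end{proof}

\section{Some linear algebra attached to circuits}
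\label{seccircuits}

Homology and cohomology have complex coefficients unless otherwise stated. For vector spaces $U_0,\ldots,U_k$, with $k\geq2$, we put
$$U^{[k]}=\bigoplus_{i=0}^k\ \bigotimes_{j\neq i}U_j.$$
Suppose that $U_j$ has a basis $S_j$, possibly infinite, and let $e_b$ be the coordinate functional of $b\in S_j$. We say that $P\subset S_0\times\cdots\times S_k$ is {\em Latin} if any two of its elements differ in at least two coordinates. For $p\in P$ we consider the linear form
$$r_p=\sum_{i=0}^k(-1)^i\,e_{p_0}\otimes\cdots\otimes\widehat{e_{p_i}}\otimes\cdots\otimes e_{p_k}$$
on $U^{[k]}$, and we let $E(P)$ be the common kernel of these forms. At most one $r_p$ is nonzero on any given basis tensor. So the $r_p$ identify $U^{[k]}/E(P)$ with the vector space $Q(P)$ with basis $P$.

The subspace $E(P)$ remembers the coordinates that were used to define it.

\begin{lemma}\label{lemmalatin}
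Let $P$ and $P'$ be Latin, and let $g_j:U_j\to U'_j$ be linear isomorphisms that carry $E(P)$ onto $E(P')$. Then for each $j$ there is a bijection $\sigma_j$, from the elements of $S_j$ that occur in $P$ to the elements of $S'_j$ that occur in $P'$, such that
$$e_{\sigma_jb}\circ g_j\in\C^*e_b.$$
Moreover $(\sigma_0,\ldots,\sigma_k)$ carries $P$ onto $P'$.
\end{lemma}
\begin{proof}
Let us fix $j$. For $u\in U_j$ and $i\neq j$, let $Q_i(u)$ be the image in $Q(P)$ of $u\otimes\bigotimes_{l\neq i,j}U_l$. We call $u$ {\em good} if $Q_i(u)$ does not depend on $i$, and we then write $Q(u)$ for it. The isomorphism $\bar g:Q(P)\to Q(P')$ induced by the $g_l$ sends $Q_i(u)$ to $Q'_i(g_ju)$, so $g_j$ matches the good vectors.

Put $P(u)=\{p\in P\,|\,e_{p_j}(u)\neq0\}$. For $i\neq j$ we partition $P(u)$ into blocks, two tuples being in the same block if they agree outside the positions $i,j$. The space $Q_i(u)$ is spanned by the vectors $\sum e_{p_j}(u)\,p$, one for each block. Thus the blocks are the minimal supports of the nonzero vectors of $Q_i(u)$.

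If $u$ is good, the partition is therefore the same for all $i\neq j$. Since $k\geq2$, two tuples in one block then agree outside the position $j$, and so they are equal. Hence $Q(u)$ is the span of $P(u)$.

Every $b\in S_j$ is good. It follows that the minimal nonzero spaces among the $Q(u)$ are exactly the $Q(b)$ with $b$ occurring in $P$. We can thus define $\sigma_j$ by $\bar g\,Q(b)=Q'(\sigma_jb)$. For such $b$ and any $i\neq j$ we have
$$\ker e_b=\Big\{u\in U_j\ \Big|\ Q_i(u)\subset\sum_{c\in S_j,\ c\neq b}Q(c)\Big\}.$$
So $g_j(\ker e_b)=\ker e_{\sigma_jb}$, which is the first claim. The second follows because $(b_0,\ldots,b_k)\in P$ if and only if $Q(b_0)\cap\cdots\cap Q(b_k)\neq0$.
\end{proof}

Let us go back to $\A$. Let $\widetilde\M\subset V$ be the preimage of $\M=\M(\A)$, and put $\widetilde C_\chi=\C-\{c_H\,|\,H\in\Hh_\chi\}$. The space $U_\chi=H_1(\widetilde C_\chi)$ has basis $\Hh_\chi$. For a circuit $\Gamma=\{\chi_0,\ldots,\chi_k\}$ we use the index $j$ in place of $\chi_j$. The set $P_\Gamma$ is Latin, and $H_k(\prod_j\widetilde C_j)=U^{[k]}$.

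\begin{lemma}\label{lemmaimage}
The image of $H_k(\widetilde\M)\to H_k(\prod_j\widetilde C_j)$ is $E(P_\Gamma)$.
\end{lemma}
\begin{proof}
Each $r_p$ pulls back to an Orlik--Solomon relation on $\widetilde\M$, so the image is contained in $E(P_\Gamma)$.

A basis tensor of $U^{[k]}$ is a $k$-tuple of hyperplanes, which meet in an affine subspace $L$ of codimension $k$. Grouping the tensors according to $L$ we get a decomposition $E(P_\Gamma)=\bigoplus_LE_L$. Near a general point of $L$, the space $\widetilde\M$ is the complement of the central arrangement of all the hyperplanes containing $L$. There the classes $e_H$ with $H\not\supset L$ vanish.

The number of hyperplanes containing $L$ with direction in $\Gamma$ is $k$ or $k+1$. By the Orlik--Solomon theorem (\cite{OT}, Chapters 3 and 5), in the first case the product of their classes is nonzero near $L$. In the second case their $k$-fold products satisfy only the relation $r_p$. In both cases the homology of this neighbourhood maps onto $E_L$.
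\end{proof}

\begin{prop}\label{propequiv}
Let $\A$ and $\A'$ have the same directions. Suppose that there are $\Lambda$-equivariant isomorphisms $g_\chi:U_\chi\to U'_\chi$ that carry $E(P_\Gamma)$ onto $E(P'_\Gamma)$ for every circuit $\Gamma$. Then $\A$ and $\A'$ are isotopic.
\end{prop}
\begin{proof}
We apply Lemma \ref{lemmalatin} to each circuit. The condition $e_{\sigma H}\circ g_\chi\in\C^*e_H$ determines $\sigma H$ without reference to the circuit, and it is compatible with the action of $\Lambda$. So we get an equivariant bijection $\sigma$ between the lifts of the tied hypersurfaces of $\A$ and those of $\A'$, which carries each $P_\Gamma$ onto $P'_\Gamma$.

The number of orbits in $\Hh_\chi$ is the dimension of the space of coinvariants of $U_\chi$, so it is the same for $\A$ and $\A'$. Hence $\sigma$ extends to equivariant bijections $\Hh_\chi\to\Hh'_\chi$, and Proposition \ref{propisotopy} applies.
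\end{proof}

In order to use Hodge theory we need a version of Lemma \ref{lemmaimage} for finite covers. As in \cite{CDDMP}, we pass to a cover on which the circuit becomes unimodular.

Changing the signs of the $\chi_j$ we may assume that all the $m_j$ are positive. We say that a positive integer $q$ is {\em adapted} to $\Gamma$ if it is divisible by the $m_j$ and by the index of $\sum_j\Z m_j\chi_j$ in its saturation. We then put $q_j=q/m_j$ and $\psi_j=\chi_j/q_j$. Let $\widehat T\to T$ be the isogeny defined by $X^*(\widehat T)=X^*(T)+\sum_j\Z\psi_j$, and let $\widehat\M\subset\widehat T$ be the preimage of $\M$. The functions $z_j=x_{\psi_j}$ satisfy
$$z_j^{q_j}=x_{\chi_j},\qquad z_0z_1\cdots z_k=1,$$
and any $k$ of the $\psi_j$ are part of a basis of $X^*(\widehat T)$. We set
$$\widehat S_j=\{b\in\C^*\,|\,b^{q_j}\in A_j\},\qquad\widehat C_j=\C^*-\widehat S_j,$$
and we let $\widehat P$ be the Latin set of the tuples in $\prod_j\widehat S_j$ with product $1$.

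The lattice of one parameter subgroups of $\widehat T$ acts on $P_\Gamma$ through a quotient isomorphic to $\Z^k$, which acts freely. The maps $H_j\mapsto e^{2\pi ic_{H_j}/q_j}$ identify the set of orbits with $\widehat P$.

The space $W_j=H^1(\widehat C_j)/\C\,\dlog z_j$ has a basis given by the classes $e_b$ of the forms $\frac1{2\pi i}\dlog(z_j-b)$, $b\in\widehat S_j$. We regard it as the dual of the space with basis $\widehat S_j$. Let $R\subset W^{[k]}$ be the image of the kernel of
\begin{equation}\label{eqcup}
\bigoplus_{i}\bigotimes_{j\neq i}H^1(\widehat C_j)=H^k\Big(\prod_j\widehat C_j\Big)\longrightarrow H^k(\widehat\M).
\end{equation}

To write down elements of this kernel we use the following form of the relations of \cite{DCP2}. Put $\omega_j=\dlog z_j$. For $1$-forms $\eta_0,\ldots,\eta_k$ define
$$\Omega(\eta)=\sum_{i=0}^k(-1)^i(\eta_0-\omega_0)\wedge\cdots\wedge(\eta_{i-1}-\omega_{i-1})\wedge\eta_{i+1}\wedge\cdots\wedge\eta_k.$$
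Suppose that $\sum\omega_j=0$ and that $\eta_j=\rho_j\omega_j$ for some functions $\rho_j$. Then $(-1)^i\bigwedge_{j\neq i}\omega_j$ does not depend on $i$, and the sum telescopes:
\begin{equation}\label{eqomega}
\Omega(\eta)=\Big(\prod_{j=0}^k\rho_j-\prod_{j=0}^k(\rho_j-1)\Big)\,\omega_1\wedge\cdots\wedge\omega_k.
\end{equation}

\begin{lemma}\label{lemmafinite}
For $p=(b_0,\ldots,b_k)\in\widehat P$ and $\eta_j=\dlog(z_j-b_j)$, the class of $\Omega(\eta)$ lies in the kernel of \eqref{eqcup}. The elements $r_p$, $p\in\widehat P$, form a basis of $R$.
\end{lemma}
\begin{proof}
Here $\rho_j=z_j/(z_j-b_j)$ and $\rho_j-1=b_j/(z_j-b_j)$, so \eqref{eqomega} vanishes on $\widehat\M$. The image of $\Omega(\eta)$ in $W^{[k]}$ is a nonzero multiple of $r_p$. Hence $R$ contains the $r_p$, which are linearly independent.

Conversely, $\omega_j$ becomes exact on $\widetilde C_j$. By Lemma \ref{lemmaimage}, an element of $R$ therefore pulls back to a form on $U^{[k]}$ that vanishes on $E(P_\Gamma)$. A $k$-tuple of hyperplanes can be completed to an element of $P_\Gamma$ if and only if its image can be completed to an element of $\widehat P$. So $E(P_\Gamma)$ maps onto $E(\widehat P)$, and $R$ is contained in the annihilator of $E(\widehat P)$, which is spanned by the $r_p$.
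\end{proof}

\section{Recollections on logarithmic forms and pencils}
\label{secrecall}

Let $N$ be a variety. For a unit $u$ on $N$ we denote by $[u]\in H^1(N,\Z)$ the class of $\frac1{2\pi i}\dlog u$. For instance, $H^1(\M(\A),\Z)$ is the direct sum of $X^*(T)$ and of the free abelian group on the classes $[x_\chi-a]$, $\K_{\chi,a}\in\A$. The coefficient of $[x_\chi-a]$ in a class is its residue along $\K_{\chi,a}$.

We are going to use the following facts from Deligne's theory (see \cite{Deligne}, and \cite{PS}, Chapters 3 and 4).
\begin{enumerate}[(H1)]
\item The $k$-forms with logarithmic poles on a normal crossing compactification of $N$ map isomorphically onto $F^kH^k(N)$. In particular a linear combination of products of forms $\dlog u$ is zero as soon as its class is zero, and $[u]$ determines $u$ up to a constant.
\item The integral classes in $F^1H^1(N)$ are the classes of the units. Indeed the exponential of the integral of a logarithmic $1$-form with periods in $2\pi i\Z$ is meromorphic along the boundary.
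\item A mixed Hodge structure has a bigrading $\bigoplus I^{p,q}$, with $I^{p,q}\subset F^p$, that is compatible with morphisms and tensor products. For a subquotient of $H^1(N)$ only $I^{1,0}$, $I^{0,1}=\overline{I^{1,0}}$ and $I^{1,1}$ occur. Hence a rational vector that is homogeneous for the bigrading lies in $F^1$.
\end{enumerate}

\begin{lemma}\label{lemmainjective}
A dominant morphism from a variety to the complement of finitely many hypersurfaces $\K_{\chi,a}$ in a torus is injective on cohomology.
\end{lemma}
\begin{proof}
The $k$-th cohomology group of such a complement is of type $(k,k)$ (see \cite{Looijenga}, \cite{Dupont}; this follows from the Gysin sequence by induction on the number of hypersurfaces). So it consists of logarithmic forms. The pullback of a nonzero logarithmic form is a nonzero logarithmic form, and we apply (H1).
\end{proof}

A {\em pencil} on $N$ is a surjective morphism $f:N\to B$, with connected general fibre, onto a smooth curve whose Euler characteristic $\eu(B)$ is negative. Pencils that differ by an isomorphism of the target are identified. A pencil is surjective on fundamental groups. The maps $x_\chi:\M(\A)\to C_\chi$ are pencils.

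\begin{teo}[Arapura \cite{Arapura}, see also \cite{DPS}]\label{teoarapura}
The assignment $f\mapsto f^*\Hom(\pi_1B,\C^*)$ is a bijection from the pencils on $N$ to the irreducible components of
$$\{\rho\in\Hom(\pi_1N,\C^*)\,|\,H^1(N,\C_\rho)\neq0\}$$
that have positive dimension and contain the trivial character.
\end{teo}

We need a standard consequence (compare \cite{Catanese2}).

\begin{lemma}\label{lemmapencil}
Let $h:N\to Y$ be a homotopy equivalence of varieties, and let $f:Y\to C$ be a pencil with $C$ non compact. Then there are a pencil $f':N\to B$ and a homotopy equivalence $h':B\to C$ such that $h'f'$ is homotopic to $fh$.
\end{lemma}
\begin{proof}
By Theorem \ref{teoarapura} there is a pencil $f':N\to B$ such that $f'$ and $fh$ pull back the same group of characters. In particular $b_1(B)=b_1(C)$.

Let $B^\circ\subset B$ be a Zariski open set over which $f'$ is a fibre bundle. The image in the free group $\pi_1C$ of the fundamental group of a fibre over $B^\circ$ is normal and finitely generated. It has infinite index, since all the characters of $\pi_1C$ are trivial on it. By Schreier's theorem (\cite{LS}, Chapter I) it is trivial. So we get a surjection $\pi_1B^\circ\to\pi_1C$.

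A positive power of a small loop around a point of $B-B^\circ$ lifts to a loop that is contractible in $N$. Since $\pi_1C$ is torsion free, the small loop is killed. Hence $(fh)_*$ factors through a surjection $\pi_1B\to\pi_1C$, which induces an isomorphism on $H^1$.

The cup product vanishes on $H^1(C)$, so $B$ is not compact. Thus we have a surjection between free groups of the same finite rank, which is an isomorphism. Both curves are aspherical, and the claim follows.
\end{proof}

\section{The classes of the tied hypersurfaces}
\label{sectied}

In this section $\A$ is a toric arrangement without coloops and $\M=\M(\A)$. We fix a variety $Y$ with a dominant morphism $Y\to\M$ that is surjective on fundamental groups, and such that all the compositions $Y\to C_\chi$ are pencils. Except in Section \ref{sechyper} we will take $Y=\M$.

Let $N$ be a variety and let $h:N\to Y$ be a homotopy equivalence. Lemma \ref{lemmapencil} gives, for every direction $\chi$, a pencil $f_\chi:N\to B_\chi$ and a homotopy equivalence $h_\chi:B_\chi\to C_\chi$.

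\begin{prop}\label{propphi}
The composition $N\to Y\to T$ is homotopic to a dominant morphism $\phi:N\to T$. For every direction $\chi$ there is a unit $\beta_\chi$ on $B_\chi$ such that
$$x_\chi\circ\phi=\beta_\chi\circ f_\chi,\qquad[\beta_\chi]=h_\chi^*[x_\chi].$$
\end{prop}
\begin{proof}
Let $\{\chi_0,\ldots,\chi_k\}$ be a circuit. By Lemma \ref{lemmainjective}, $H^*(\M)$ injects into $H^*(N)$. So the kernel of the morphism of mixed Hodge structures $\bigoplus_jH^1(B_j)\to H^1(N)$ is the line spanned by $(m_jh_j^*[x_{\chi_j}])_j$. By (H3) this vector lies in $F^1$.

Every direction belongs to a circuit. Hence, by (H2), $h_\chi^*[x_\chi]$ is the class of a unit $\beta_\chi$ for every direction $\chi$. Since the directions span, all the elements of $X^*(T)$ pull back to classes of units on $N$. Choosing such units for a basis of $X^*(T)$ we get a morphism $\phi$ in the required homotopy class. After rescaling $\beta_\chi$ we have $x_\chi\circ\phi=\beta_\chi\circ f_\chi$.

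Finally $H^n(T)$ injects into $H^n(N)$, by Lemma \ref{lemmainjective} applied to $Y\to T$. So the invariant $n$-form of $T$ has nonzero pullback, and $\phi$ is dominant.
\end{proof}

A priori $\beta_\chi$ is a function of any degree on a curve of any genus. We now show that each tied hypersurface forces it to omit a value.

\begin{prop}\label{propkey}
Let $\{\chi_0,\ldots,\chi_k\}$ be a circuit, and suppose that the hypersurfaces $\K_{\chi_j,a_j}\in\A$ have a common point. Then there are a sign $\epsilon=\pm1$ and numbers $a'_j\in\C^*$ such that, for every $j$, the function $\beta_j^\epsilon-a'_j$ is a unit on $B_j$ and
$$h_j^*[x_{\chi_j}-a_j]=\epsilon\,[\beta_j^\epsilon-a'_j].$$
\end{prop}
\begin{proof}
The statement is not affected by changing the sign of $\chi_j$, so we may use the notation of Section \ref{seccircuits}, for an adapted integer $q$. Put
$$\widehat N=N\times_T\widehat T,\qquad\widehat B_j=\{(y,z_j)\in B_j\times\C^*\,|\,z_j^{q_j}=\beta_j(y)\}.$$
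These are connected finite covers of $N$ and $B_j$, and there are morphisms $\widehat N\to\widehat B_j$. The map $h$ lifts to a homotopy equivalence $\widehat N\to Y\times_T\widehat T$. The maps $h_j$ lift to homotopy equivalences $\widehat B_j\to\widehat C_j$, which commute with the deck groups $\mu_{q_j}$. We choose them compatible up to homotopy with the lift of $h$, and we use them to identify $H^1(\widehat B_j)$ with $H^1(\widehat C_j)$.

Lifting the common point to $\widehat T$ we get $(b_0,\ldots,b_k)\in\widehat P$ with $b_j^{q_j}=a_j$.

\smallskip
{\em Step 1: the class $[z_j-b_j]\in H^1(\widehat C_j,\Z)$ is the class of a unit $u_j$ on $\widehat B_j$.}
We give $W_j=H^1(\widehat B_j)/\C[z_j]$ the mixed Hodge structure that comes from $\widehat B_j$. By Lemma \ref{lemmainjective} the kernel of \eqref{eqcup} is also the kernel of $H^k(\prod_j\widehat B_j)\to H^k(\widehat N)$. So $R$ is a mixed Hodge substructure of $W^{[k]}$.

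The bigradings define an action of $(\C^*)^2$ on the $W_j$ that preserves $R$. By Lemma \ref{lemmafinite} the dual action preserves $E(\widehat P)$. By Lemma \ref{lemmalatin}, $(\C^*)^2$ then permutes the finitely many lines $\C e_b$ with $b$ occurring in $\widehat P$. Being connected, it fixes each of them. Thus the rational vector $e_{b_j}$ is homogeneous, and it lies in $F^1W_j$ by (H3). Since $[z_j]\in F^1$, the claim follows from (H2).

\smallskip
{\em Step 2: the functional equation.}
Let us write $\dlog u_j=\rho_j\,\dlog z_j$, where $\rho_j$ is a rational function on $\widehat B_j$. It is not constant, because $[u_j]$ and $[z_j]$ are linearly independent.

By Lemma \ref{lemmafinite}, the form $\Omega(\dlog u_0,\ldots,\dlog u_k)$ on $\widehat N$ has class zero. By (H1) it is zero. The functions $z_1,\ldots,z_k$ are algebraically independent on $\widehat N$, since $\phi$ is dominant. So \eqref{eqomega} gives
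$$\theta_0\theta_1\cdots\theta_k=1,\qquad\text{where }\ \theta_j=\frac{\rho_j}{\rho_j-1}.$$
Let us write $\dlog\theta_j=\lambda_j\,\dlog z_j$. Differentiating, we find
$$\sum_{j=1}^k(\lambda_j-\lambda_0)\,\dlog z_j=0,$$
so all the $\lambda_j$ are the same function $\lambda$ on $\widehat N$. As $k\geq2$, this function is algebraic both over $\C(z_1)$ and over $\C(z_2)$. Hence $\lambda$ is a constant, and $\lambda\neq0$ because $\theta_j$ is not constant.

It follows that $\theta_j$ is a unit on $\widehat B_j$ with $[\theta_j]=\lambda[z_j]$. The class $[z_j]$ is primitive, so $\lambda\in\Z$ and $\theta_j=c_jz_j^\lambda$ with $c_j\in\C^*$. Since $\rho_j=\theta_j/(\theta_j-1)$, we obtain
\begin{equation}\label{eqsolution}
\lambda\,\dlog u_j=\dlog(c_jz_j^\lambda-1).
\end{equation}
In particular $c_jz_j^\lambda-1$ is a unit on $\widehat B_j$.

\smallskip
{\em Step 3: $\lambda=\pm1$.}
Let us write $\lambda=\epsilon l$ with $l>0$. By \eqref{eqsolution} the group $\mu_l\cap\mu_{q_j}$ fixes $e_{b_j}$. On the other hand $\mu_{q_j}$ permutes the basis of $W_j$ freely. So $l$ is prime to $q_j$.

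Let $v_j$ be the norm of $u_j$ from $\widehat B_j$ to $B_j$. Its class is the transfer of $[u_j]$, namely $h_j^*[x_{\chi_j}-a_j]$. Hence $\dlog v_j$ does not depend on the choices of $q$ and of $(b_0,\ldots,b_k)$. Taking norms in \eqref{eqsolution} we get
\begin{equation}\label{eqnorm}
\lambda\,\dlog v_j=\sum_{c_jw^l=1}\dlog(\beta_j^\epsilon-w^{q_j}),
\end{equation}
where the functions on the right are units on $B_j$. The $l$ numbers $w^{q_j}$ are distinct, because $l$ is prime to $q_j$. So $\dlog v_j$ is the pullback by $\beta_j$ of a rational form on $\pp^1$ that has exactly $l$ poles in $\C^*$.

This shows that $l$ does not depend on $q$. But we can choose $q$ in such a way that $l$ divides $q_j$. Therefore $l=1$, and \eqref{eqnorm} is the required formula.
\end{proof}

\section{A criterion for rigidity}
\label{seccriterion}

The next lemma is an elementary case of the positivity of Euler characteristics on tori, due to Gabber and Loeser \cite{GL} and to Franecki and Kapranov \cite{FK}.

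\begin{lemma}\label{lemmaiso}
Let $M$ be a variety that has a finite morphism to a product of curves of the form $\C^*-A$, with $A$ finite and non empty. Let $N$ be a variety of the same dimension. Then every morphism $\phi:N\to M$ that induces an isomorphism on cohomology is an isomorphism.
\end{lemma}
\begin{proof}
We first show that a bounded constructible complex $\mathcal F$ on $M$ with $H_c^*(M,\mathcal F)=0$ is zero. Direct image under a finite morphism is exact and does not kill nonzero sheaves, so we may replace $M$ by the product of curves.

Suppose first that $M=\C^*-A$. Let $L_s$ be the local system of rank one on $\C^*$ with monodromy $s$. By semicontinuity $H_c^*(M,\mathcal F\otimes L_s)=0$ for general $s$. Let $\mathcal G$ be any cohomology sheaf of $\mathcal F\otimes L_s$. For general $s$ its monodromy around $0$ does not have the eigenvalue $1$, so $H^2_c(M,\mathcal G)=0$. The hypercohomology spectral sequence then has two columns and degenerates. Hence $H^*_c(M,\mathcal G)=0$.

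In particular $\mathcal G$ has no sections with finite support, so the dimension of each stalk is at most the generic rank $r$. The Euler characteristic of $H_c^*(M,\mathcal G)$ is then at most $r\cdot\eu(M)$. As $\eu(M)<0$, we get $r=0$ and $\mathcal G=0$.

In general, let $p$ be the projection to the first curve. By what we have just seen $Rp_!\mathcal F=0$. So the restriction of $\mathcal F$ to each fibre of $p$ has no cohomology with compact support, and it is zero by induction on the number of curves.

Now let $\mathcal F$ be the cone of the trace map $R\phi_!\C_N=R\phi_!\phi^!\C_M\to\C_M$. The map induced on $H_c^*$ is Poincar\'e dual to $\phi_*:H_*(N)\to H_*(M)$, so it is an isomorphism. Hence $\mathcal F=0$. This means that every fibre of $\phi$ has the same cohomology with compact support as a point. Looking at the top degree we see that every fibre is a point. A bijective morphism of smooth complex varieties is an isomorphism.
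\end{proof}

\begin{prop}\label{propcriterion}
In the setting of Section \ref{sectied}, suppose that $Y=\M(\A)$, that $\dim N=n$, and that every $\beta_\chi$ has degree one. Then $\phi$ is an isomorphism of $N$ onto $\M(\A')$, for an arrangement $\A'$ isotopic to $\A$.
\end{prop}
\begin{proof}
The function $\beta_\chi$ identifies $B_\chi$ with an open set $C'_\chi=\C^*-A'_\chi$. Comparing Euler characteristics we find $|A'_\chi|=|A_\chi|$. Let $\A'$ consist of the hypersurfaces $\K_{\chi,a}$ with $a\in A'_\chi$. Then $\phi$ is a dominant morphism from $N$ to $\M'=\M(\A')$.

Let $\widetilde N=N\times_TV$. The map $h$ lifts to an equivariant homotopy equivalence $\widetilde N\to\widetilde\M$. The $h_\chi$ lift to equivariant homotopy equivalences $\widetilde C'_\chi\to\widetilde C_\chi$, which we choose compatible with it. Let $g_\chi:U_\chi\to U'_\chi$ be the inverses of the maps that they induce on $H_1$.

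Let $\Gamma=\{\chi_0,\ldots,\chi_k\}$ be a circuit. The map $\widetilde N\to\prod_j\widetilde C'_j$ factors through $\widetilde\M'$. By Lemma \ref{lemmaimage}, the $g_j$ therefore carry $E(P_\Gamma)$ into $E(P'_\Gamma)$. So they induce an equivariant surjection
$$\bar g:Q(P_\Gamma)\to Q(P'_\Gamma).$$

We claim that $\bar g$ is injective. Let us choose an adapted integer $q$. The source and the target of $\bar g$ are then free modules over $\C[\Z^k]$, of ranks $|\widehat P|$ and $|\widehat P'|$. By Lemma \ref{lemmafinite} these ranks are $\dim R$ and $\dim R'$. The dominant morphism $\widehat N\to\widehat\M'$ is injective on cohomology, and $\widehat B_j=\widehat C'_j$. So both $R$ and $R'$ are identified with the image in $W^{[k]}$ of the kernel of $H^k(\prod_j\widehat B_j)\to H^k(\widehat N)$. Thus the two ranks are equal, and a surjection between free modules of the same finite rank is an isomorphism.

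It follows that the $g_j$ carry $E(P_\Gamma)$ onto $E(P'_\Gamma)$. By Proposition \ref{propequiv}, $\A'$ is isotopic to $\A$.

In particular $\M'$ and $N$ have the same Betti numbers. The map $\phi^*:H^*(\M')\to H^*(N)$ is injective by Lemma \ref{lemmainjective}, so it is an isomorphism. Since the directions span, the morphism $\M'\to\prod_\chi C'_\chi$ is finite. We conclude by Lemma \ref{lemmaiso}.
\end{proof}

\section{Proofs of the main theorems}
\label{secproofs}

\begin{proof}[Proof of Theorem \ref{teorigid}]
Every direction has a tied hypersurface, so $\A$ has no coloops. By Proposition \ref{propcriterion} it suffices to show that each $\beta_\chi$ has degree one.

Let $d$ be its degree, and let $t$ be the number of tied hypersurfaces of direction $\chi$. By Proposition \ref{propkey}, each tied $\K_{\chi,a}$ gives a value $a''\in\C^*$ omitted by $\beta_\chi$, such that
$$[\beta_\chi-a'']\equiv\pm h_\chi^*[x_\chi-a]\pmod{\Z[\beta_\chi]}.$$
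These $t$ classes, together with $[\beta_\chi]$, are part of a basis of $H^1(B_\chi,\Z)$. So the $t$ values are distinct. Moreover, if $C$ is their complement in $\C^*$, the morphism $\beta_\chi:B_\chi\to C$ is surjective on integer homology.

The Riemann--Hurwitz formula gives
$$dt=-d\cdot\eu(C)\leq-\eu(B_\chi)=|A_\chi|\leq2t,$$
and the first inequality is an equality only if $B_\chi\to C$ is a finite unramified cover. If $d>1$ we would thus have a connected unramified double cover, which is not surjective on $H_1(\,\cdot\,,\Z)$. Hence $d=1$.
\end{proof}

For the second theorem we need to know that a hypersurface that is not tied is seen by only one pencil.

\begin{lemma}\label{lemmauntied}
Suppose that $\K=\K_{\chi,a}\in\A$ is not tied. Let $f:\M(\A)\to B$ be a pencil such that some class in $f^*H^1(B)$ has nonzero residue along $\K$. Then $f$ is the pencil $x_\chi$.
\end{lemma}
\begin{proof}
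The curve $B$ is rational, so it is $\pp^1$ with at least three punctures. The hypothesis says that the rational map $T\dashrightarrow\pp^1$ sends $\K$ to one of them. Let $v$ be the pullback of a non constant unit on $B$ whose divisor is supported on two other punctures. Then $v$ is a unit on the complement of the hypersurfaces of $\A$ different from $\K$.

For $s$ close to $a$, let $\A_s$ be obtained from $\A$ by replacing $\K$ with $\K_s=\K_{\chi,s}$. The lifts of $\K$ occur in no $P_\Gamma$, and the numbers $\sum m_jc_{H_j}$ lie in finitely many cosets of $\Z$. So the sets $P_\Gamma$ do not change. Proposition \ref{propisotopy} gives an isotopy from $\A$ to $\A_s$ that preserves all the other hypersurfaces. The resulting diffeomorphism $\M(\A)\to\M(\A_s)$ identifies $[v]$ with $[v]$, and residues along $\K$ with residues along $\K_s$.

By Lemma \ref{lemmapencil} there is a pencil $f_s:\M(\A_s)\to B_s$ such that $f_s^*H^1(B_s,\Z)$ contains both $[v]$ and a class with nonzero residue along $\K_s$. Since $B_s$ is rational, the first fact says that $v$ is the pullback of a unit on $B_s$. The second says that $f_s$ sends $\K_s$ to a puncture. So $v$ is constant on $\K_s$ for all $s$ close to $a$. Hence $v$ is a function of $x_\chi$, and the two pencils have the same general fibre.
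\end{proof}

\begin{proof}[Proof of Theorem \ref{teoclass}]
Isotopic arrangements have diffeomorphic complements, which gives one implication. For the other, let $S$ be the torus of $\B$, put $N=\M(\B)$, and let $h:N\to\M(\A)$ be a homotopy equivalence. We use $h$ to identify the cohomology groups of the two complements.

Let $\K\in\A$ be a hypersurface that is not tied, and let $\{\gamma_0,\ldots,\gamma_k\}$ be a circuit of $\B$, with relation $\sum m_j\gamma_j=0$. The classes $[x_{\gamma_j}]$ come from distinct pencils of $N$. By Theorem \ref{teoarapura} they also come from distinct pencils of $\M(\A)$. By Lemma \ref{lemmauntied} at most one of them has nonzero residue along $\K$, and the relation shows that none has.

The directions of $\B$ span, and each belongs to a circuit. So the class of every character of $S$ has residue zero along all the hypersurfaces of $\A$ that are not tied. It is therefore an integer combination of elements of $X^*(T)$ and of classes $[x_\chi-a]$ with $\K_{\chi,a}$ tied.

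By Propositions \ref{propphi} and \ref{propkey}, each of these is the class of a unit on $N$ that belongs to the subfield $\phi^*\C(T)$ of $\C(N)$. A unit is determined by its class up to a constant. Hence all the characters of $S$ belong to $\phi^*\C(T)$, and $\phi$ is birational. In particular $\dim N=n$.

For a direction $\chi$ of $\A$, the field $\C(x_\chi)$ is algebraically closed in $\C(T)$, since $\chi$ is primitive. So $\C(\beta_\chi)$ is algebraically closed in $\C(N)$, and it must be equal to $\C(B_\chi)$. Thus $\beta_\chi$ has degree one, and Proposition \ref{propcriterion} applies.
\end{proof}

\section{The case of hyperplane arrangements}
\label{sechyper}

Let $\Hh$ be an arrangement of hyperplanes in $\pp^n$. A {\em braid subarrangement} of $\Hh$ consists of six hyperplanes with equations
$$x,\quad y,\quad z,\quad x-y,\quad y-z,\quad z-x,$$
for suitable independent linear forms $x,y,z$. It contains four dependent triples, and its symmetry group $S_4$ permutes them in all possible ways.

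\begin{defin}
We say that $\Hh$ is {\em braid generated} if it is the union of a family of braid subarrangements with the following properties:
\begin{enumerate}[1.]
\item any two members of the family are joined by a chain of members, in which consecutive ones share a dependent triple;
\item all of $\Hh$ is obtained from $n+1$ independent hyperplanes $H_0,\ldots,H_n$ by repeatedly adding the third element of a dependent triple of a member of the family.
\end{enumerate}
\end{defin}

\begin{teo}\label{teohyper}
Let $\Hh$ be braid generated. Then every variety of dimension $n$ that is homotopy equivalent to the complement of $\Hh$ is isomorphic to the complement of an arrangement with the same intersection lattice.
\end{teo}
\begin{proof}
Let $Y$ be the complement of $\Hh$, let $h:N\to Y$ be a homotopy equivalence, and let $\ell_H$ be an equation of $H\in\Hh$.

Consider a member of the family, with forms $x,y,z$. The hyperplanes of $\Hh$ of the form $x=ay$, $y=az$ or $z=ax$, with $a\in\C^*$, define a toric arrangement $\A$ in the torus $\{xyz\neq0\}\subset\pp^2$. Its three directions form a circuit, and the projection $Y\to\M(\A)$ satisfies the hypotheses of Section \ref{sectied}. We apply Propositions \ref{propphi} and \ref{propkey} to the concurrent hypersurfaces $x=y$, $y=z$, $z=x$.

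First, we find that $h^*[\ell_H/\ell_{H'}]$ is the class of a unit whenever $H,H'$ lie in one member of the family. By property 1, for every $H\in\Hh$ there is then a unit $u_H$ on $N$ with $[u_H]=h^*[\ell_H/\ell_{H_0}]$.

Second, we find a sign $\epsilon$ such that, for each of the triples $\{x,y,x-y\}$, $\{y,z,y-z\}$, $\{z,x,z-x\}$, the three corresponding functions $u_H^\epsilon$ satisfy a linear relation with nonzero coefficients. A triple cannot have this property for both signs, since the ratios of its functions are not constant. By symmetry all four triples of a member have the same sign. By property 1 the sign is the same for the whole family.

By property 2, every $u_H^\epsilon$ is a linear combination of $u_{H_0}^\epsilon,\ldots,u_{H_n}^\epsilon$. We write it as $\ell'_H(u_{H_0}^\epsilon,\ldots,u_{H_n}^\epsilon)$, and we consider the morphism
$$\phi=(u_{H_0}^\epsilon:\cdots:u_{H_n}^\epsilon):N\to\pp^n.$$
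Hyperplanes $G_0,\ldots,G_k\in\Hh$ are independent if and only if the product of the classes $[\ell_{G_i}/\ell_{G_0}]$, $1\leq i\leq k$, is nonzero. By (H1) this happens if and only if the form $\bigwedge_i\dlog(u_{G_i}/u_{G_0})$ is nonzero. It follows first that $\phi$ is dominant, and then that the $\ell'_H$ define an arrangement $\Hh'$ with the same matroid as $\Hh$.

The morphism $\phi$ takes values in the complement $Y'$ of $\Hh'$. The cohomology of $Y'$ consists of logarithmic forms, and its Betti numbers are those of $Y$ (see \cite{OT}). So $\phi^*$ is an isomorphism. The dependent triples of the family give morphisms $Y'\to\C^*-\{1\}$. Their product is a closed embedding, since by property 1 the ratios of forms in these triples generate the coordinate ring of $Y'$. We conclude by Lemma \ref{lemmaiso}.
\end{proof}

\begin{rem}
The reflection arrangement of an irreducible simply laced root system of rank at least $3$ is braid generated. Indeed the connected subdiagrams with three vertices give braid subarrangements that are joined by chains. Take the family of all the braid subarrangements joined to them by a chain. Each simple reflection preserves one of its members, so the family is stable under the Weyl group. Hence every subsystem of type $A_2$ is a triple of the family, and all the positive roots are reached from the simple ones by induction on the height.
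\end{rem}

\begin{rem}
Every arrangement in $\pp^n$, $n\geq2$, is contained in a braid generated one. Suppose that $x,z$ are equations of two hyperplanes of a braid generated arrangement. Choose a triple $\{x,y,x-y\}$ of the family whose span does not contain $z$. Adding $z-x$ and $y-z$ we get again a braid generated arrangement. Starting from the arrangement of type $A_{n+1}$, any linear form is reached in finitely many such steps.
\end{rem}

\section{Two examples}
\label{secexamples}

We first show that the proportion in Theorem \ref{teorigid} is optimal.

\begin{prop}
For every $t\geq1$ there is an arrangement in a torus of dimension $2$ with the following properties. It has three directions. In two of them all the hypersurfaces are tied, and in the third $t$ out of $2t+1$ are tied. Its complement is homotopy equivalent to a surface that is not rational.
\end{prop}
\begin{proof}
In the torus $\{z_0z_1z_2=1\}$ let $\A_0$ consist of the components of the three sets $\{z_j^t=1\}$. They are all tied. The map $z_2:\M(\A_0)\to C=\C^*-\mu_t$ is a fibre bundle, whose fibre is $\C^*$ minus $2t$ points. Let $\A$ be obtained by adding $t+1$ further hypersurfaces $\{z_2=a\}$. These are not tied, and $\M(\A)$ is the restriction of the bundle to an open set $C_1\subset C$ with $\eu(C_1)=-2t-1$.

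Consider the double cover of $\pp^1$ branched at one point of $C$ and at three of its punctures. Let $B$ be the preimage of $C$. It has genus one and $\eu(B)=-2t-1$. Since $B\to C$ has degree two and is ramified, it is surjective on fundamental groups.

By Nielsen's theorem (\cite{LS}, Chapter I), two surjections from a free group of finite rank onto a given free group differ by an automorphism of the source. So there is a homotopy equivalence $B\to C_1$ that commutes up to homotopy with the maps to $C$. Hence the pullback of the bundle to $B$ is homotopy equivalent to $\M(\A)$. It dominates a curve of genus one, so it is not rational.
\end{proof}

Finally we show that Theorem \ref{teoclass} fails if coloops are allowed.

\begin{prop}
For $q=1,2$ let $\A_q$ be the arrangement $\{x=1\},\{y=1\}$ in the torus $\{(x,y,w)\in(\C^*)^3\,|\,w^5=xy^q\}$. Then $\M(\A_1)$ and $\M(\A_2)$ are homotopy equivalent, but $\M(\A_2)$ is not isomorphic to the complement of any arrangement isotopic to $\A_1$.
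\end{prop}
\begin{proof}
Put $C=\C^*-\{1\}$. Then $\M(\A_q)$ is the cyclic cover of $C\times C$ defined by the class $[x]+q[y]$ modulo $5$. The automorphisms of the free group $\pi_1C$ act transitively on the nonzero elements of $H^1(C,\Z/5)$. So a self homotopy equivalence of the second factor matches the two classes, and the two covers are homotopy equivalent.

An arrangement isotopic to $\A_1$ is a translate of $\A_1$, so it remains to see that $\M(\A_1)$ and $\M(\A_2)$ are not isomorphic. Each of them is covered by a product of two curves. A morphism from such a product to a curve of negative Euler characteristic factors through one of the projections. Hence $x$ and $y$ are the only pencils on $\M(\A_q)$.

An isomorphism would therefore descend to an automorphism of $C\times C$, which preserves or exchanges the factors, and sends $[x]+[y]$ to a multiple of $[x]+2[y]$ modulo $5$. An automorphism of $C$ can send $[x]$ to a multiple of itself modulo $5$ only if it preserves $\{0,\infty\}$, and then the multiple is $\pm1$. This would give $2\equiv\pm1$ modulo $5$, a contradiction.
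\end{proof}

\end{document}
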